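\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[From $A_1$ bounds to rearrangements]{From weak type $A_1$ bounds to rearrangement estimates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agora, Antezana, Baena-Miret and Carro showed that a sublinear operator of weak type $(1,1)$ for every $u\in A_1$, with constant $\varphi(\|u\|_{A_1})$, satisfies
\[
(Tf)^*(t)\le C\left(\frac1t\int_0^tf^*(s)\,ds+\int_t^\infty\frac{\varphi(1+\log\frac st)}{1+\log\frac st}\,f^*(s)\,\frac{ds}s\right).
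\]
We give a short proof that uses only the maximal theorem and one decomposition of $f$. The function $\varphi$ need only be nondecreasing and doubling. The same method improves the logarithmic factor in their estimate for the weights $u^\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring property of the operators of Harmonic Analysis is the weighted weak type inequality
\begin{equation}\label{hyp}
\sup_{y>0}\,y\int_{\{|Tf|>y\}}u\,dx\le\varphi(\|u\|_{A_1})\int_{\Rn}|f|\,u\,dx,
\qquad u\in A_1,\ f\in L^1(u).
\end{equation}
Here a weight $u$ belongs to $A_1$ if $Mu\le Cu$ a.e., the least such $C$ is $\|u\|_{A_1}$, and $M$ is the Hardy--Littlewood maximal operator over cubes. For instance, $M$ satisfies \eqref{hyp} with $\varphi(x)=Cx$ \cite{FS}, and Calder\'on--Zygmund operators satisfy it with $\varphi(x)=Cx(1+\log x)$ \cite{LOP}.

Agora, Antezana, Baena-Miret and Carro \cite{AABC} found that \eqref{hyp} controls the decreasing rearrangement of $Tf$ at every point. They work with \emph{admissible} functions: $\varphi(1)=1$, $\varphi$ is log-concave, and $\gamma/x\le\varphi'(x)/\varphi(x)\le\beta/x$ for some $\gamma,\beta>0$. We shall only assume that
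\begin{equation}\label{doub}
\varphi:[1,\infty)\to(0,\infty)\ \text{ is nondecreasing and }\ \varphi(2x)\le D\varphi(x)
\end{equation}
for some constant $D$. An admissible function satisfies this with $D=2^\beta$, so the following statement contains their main theorem \cite[Theorem 1.2]{AABC}.

\begin{theorem}\label{main}
Suppose that a sublinear operator $T$ satisfies \eqref{hyp}, with $\varphi$ as in \eqref{doub}. There is a constant $C=C(n,\varphi)$ such that, for all measurable $f$ and all $t>0$,
\begin{equation}\label{est}
(Tf)^*(t)\le C\left(\frac1t\int_0^tf^*(s)\,ds+\int_t^\infty\frac{\varphi(1+\log\frac st)}{1+\log\frac st}\,f^*(s)\,\frac{ds}s\right).
\end{equation}
\end{theorem}

If $f$ lies in none of the spaces $L^1(u)$, then $Tf$ is understood by approximation, as is implicit in \cite{AABC}. Subsection \ref{domain} makes this precise.

The proof in \cite{AABC} has four stages. A theorem of Baena-Miret and Carro \cite{BC} transfers \eqref{hyp} to weighted Lorentz spaces. An optimization over power weights then gives \eqref{est} for characteristic functions. Next, by commuting the operator on the right of \eqref{est} with the Hardy operator, one bounds $(Tf)^{**}$ in terms of $f^{**}$ for simple functions. Finally, a further splitting of $f$ and estimates for the kernel lead back to $f^*$. Unweighted $L^p$ bounds can replace the first stage \cite[Corollary 1.7]{AABC}, but the other three remain. The sequel \cite{AABC2} follows the same scheme at the lower endpoint, and notes that monotonicity and doubling of $\varphi$ suffice there. Related estimates for linear operators are known from the $K$-functional theory of Jawerth and Milman \cite{JM,AM} and from noncommutative extrapolation \cite{JSWZ}.

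The proof given here needs none of these stages. We cut $f$ at the heights $f^*(te^{2^j-1})$, estimate the $j$-th piece in $L^p$ with $p=2^j$, and allow it an exceptional set of measure $2^{-j-1}t$. Both the size of the support and the smallness of the exceptional set are harmless after taking $p$-th roots. The resulting series is the Cauchy condensation of the last integral in \eqref{est}.

The ingredients are classical. The weight we use comes from Rubio de Francia's algorithm \cite{R}, and its use to obtain $L^p$ bounds with controlled growth is well known (see \cite{LPR,PR}). Giving each piece of $f$ its own exponent is Yano's idea \cite{Y}, doubly exponential scales occur in Antonov's work \cite{A}, and sharing out an exceptional set is a standard way to add weak type estimates (compare \cite{SW}). Our contribution is the observation that together they give \eqref{est} directly.

The method also covers the weaker hypothesis considered in \cite{AABC}.

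\begin{theorem}\label{second}
Let $1\le p_0<\infty$, $0<\alpha\le1$ and $\theta=(1-\alpha)/p_0$, and let $\varphi$ be as in \eqref{doub}. Suppose that a sublinear operator $T$ maps $L^{p_0,1}(u^\alpha)$ to $L^{p_0,\infty}(u^\alpha)$ with constant at most $\varphi(\|u\|_{A_1})$, for each $u\in A_1$. Then, for all measurable $f$ and all $t>0$,
\[
(Tf)^*(t)\lesssim\int_0^t\Big(\frac st\Big)^{1/p_0}f^*(s)\,\frac{ds}s+\int_t^\infty\psi\Big(1+\log\frac st\Big)\Big(\frac st\Big)^{\theta}f^*(s)\,\frac{ds}s,
\]
where $\psi(x)=\varphi(x)/x$ if $\alpha=1$, and $\psi(x)=\varphi(x)$ if $\alpha<1$.
\end{theorem}

For $\alpha<1$, \cite[Theorem 1.9]{AABC} has the larger function $\varphi(x^{p_0/\alpha})$ in place of $\psi(x)$.

Section \ref{lemmas} fixes the definitions and proves three short lemmas. The theorems are proved in Section \ref{proofs}, and Section \ref{examples} gives two applications. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$, $\varphi$, $p_0$ and $\alpha$.

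\section{Definitions and lemmas}\label{lemmas}

\subsection{Rearrangements}

For a measurable function $f$ on $\Rn$ and $t>0$, put
\[
f^*(t)=\inf\{y>0:|\{|f|>y\}|\le t\},\qquad f^{**}(t)=\frac1t\int_0^tf^*(s)\,ds.
\]
We use the following elementary facts \cite[Chapter 2]{BS}. One has $|\{|f|>f^*(t)\}|\le t$ and $\int_F|f|\le\int_0^{|F|}f^*$. Also, $|g|\le\liminf|g_k|$ a.e.\ implies $g^*\le\liminf g_k^*$. The first fact shows that
\begin{equation}\label{sum}
|g|\le\sum_j|g_j|\ \text{ a.e.}\quad\Longrightarrow\quad g^*\Big(\sum_js_j\Big)\le\sum_jg_j^*(s_j),
\end{equation}
since the union of the sets $\{|g_j|>g_j^*(s_j)\}$ has measure at most $\sum_js_j$.

\subsection{The domain of the operator}\label{domain}

Sublinearity means that $|T(f+g)|\le|Tf|+|Tg|$ and $|T(\lambda f)|=|\lambda||Tf|$ a.e. The hypothesis \eqref{hyp} concerns only the functions in
\[
\cD=\bigcup_{u\in A_1}L^1(u).
\]
This is a vector space, because the minimum of two $A_1$ weights is in $A_1$. On $\cD$ we assume nothing further. If $f\notin\cD$, saying that $Tf$ is obtained by approximation means that
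\begin{equation}\label{approx}
|Tf|\le\liminf_{k\to\infty}|Tg_k|\ \text{ a.e., for some }g_k\in\cD\text{ with }|g_k|\le|f|.
\end{equation}
This is needed only when the right side of \eqref{est} is finite. Remark \ref{ext} shows that such an extension always exists, and that some convention of this kind is unavoidable.

The next lemma is standard; see \cite{GV}.

\begin{lemma}\label{count}
Let $T$ be sublinear and satisfy \eqref{hyp}. If $f\in\cD$ is the sum of disjointly supported measurable functions $f_0,f_1,\dots$, then $|Tf|\le\sum_j|Tf_j|$ a.e.
\end{lemma}

\begin{proof}
Choose $u\in A_1$ with $f\in L^1(u)$. The tails $r_N=\sum_{j>N}f_j$ tend to $0$ in $L^1(u)$. By \eqref{hyp}, and since $u>0$ a.e., a subsequence of $Tr_N$ tends to $0$ a.e. Pass to the limit along it in $|Tf|\le\sum_{j\le N}|Tf_j|+|Tr_N|$.
\end{proof}

\subsection{Weights and $L^p$ bounds}

By the maximal theorem \cite[Chapter 2]{G}, there is a constant $a\ge2$, depending only on $n$, such that
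\begin{equation}\label{max}
\|Mh\|_{p'}\le\frac{ap}2\,\|h\|_{p'},\qquad1\le p<\infty,\quad\frac1p+\frac1{p'}=1.
\end{equation}

\begin{lemma}\label{weight}
Given $1\le p<\infty$ and a set $E$ with $0<|E|<\infty$, there is $u\in A_1$ with
\[
u\ge\chi_E,\qquad\|u\|_{p'}\le2|E|^{1/p'},\qquad\|u\|_{A_1}\le ap.
\]
\end{lemma}

\begin{proof}
Take $u=\sum_{k\ge0}(ap)^{-k}M^k\chi_E$, where $M^k$ is the $k$-th iterate of $M$. The term $k=0$ is $\chi_E$. By \eqref{max}, the $k$-th term has $L^{p'}$ norm at most $2^{-k}|E|^{1/p'}$. Finally, $Mu\le\sum_{k\ge0}(ap)^{-k}M^{k+1}\chi_E\le ap\,u$.
\end{proof}

In particular, $L^p\subset\cD$ for $1\le p<\infty$.

\begin{lemma}\label{lp}
If $T$ satisfies \eqref{hyp} with $\varphi$ nondecreasing, then
\[
(Tg)^*(s)\le2\varphi(ap)\,s^{-1/p}\|g\|_p,\qquad1\le p<\infty,\quad g\in L^p,\quad s>0.
\]
\end{lemma}

\begin{proof}
If $0<y<(Tg)^*(s)$, the set $\{|Tg|>y\}$ contains a set $E$ of measure $s$. With $u$ as in Lemma \ref{weight}, \eqref{hyp} and H\"older's inequality give
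\[
ys\le y\int_{\{|Tg|>y\}}u\le\varphi(ap)\int|g|\,u\le2\varphi(ap)\,s^{1/p'}\|g\|_p.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{approx} and the Fatou property of rearrangements, it is enough to treat $f\in\cD$. Fix $t>0$. After the substitution $x=1+\log\frac st$, the bracket in \eqref{est} becomes
\[
Sf(t):=f^{**}(t)+\int_1^\infty\varphi(x)f^*(te^{x-1})\,\frac{dx}x.
\]
We may assume that it is finite, and then $f^*(s)\to0$ as $s\to\infty$.

For $j\ge0$, set $t_j=te^{2^j-1}$ and $F_j=\{|f|>f^*(t_j)\}$. These sets increase to $\{f\ne0\}$, and $|F_j|\le t_j$. Hence $f=\sum_jf_j$, where
\begin{equation}\label{pieces}
f_0=f\chi_{F_0},\qquad f_j=f\chi_{F_j\setminus F_{j-1}}\quad(j\ge1).
\end{equation}
We have $\|f_0\|_1\le tf^{**}(t)$. For $j\ge1$ we have $|f_j|\le f^*(t_{j-1})\chi_{F_j}$, so that $\|f_j\|_p\le t_j^{1/p}f^*(t_{j-1})$.

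Apply Lemma \ref{lp} to $f_j$, with $p=2^j$ and $s=s_j:=2^{-j-1}t$. Since $t_j/s_j=2^{j+1}e^{2^j-1}\le(2e)^p$, this gives
\begin{equation}\label{each}
\begin{aligned}
(Tf_0)^*(s_0)&\le4\varphi(a)f^{**}(t),\\
(Tf_j)^*(s_j)&\le4e\,\varphi(a2^j)f^*(t_{j-1}),\qquad j\ge1.
\end{aligned}
\end{equation}
As $\sum_js_j=t$, Lemma \ref{count} and \eqref{sum} yield
\[
(Tf)^*(t)\le4\varphi(a)f^{**}(t)+4e\sum_{j\ge1}\varphi(a2^j)f^*(t_{j-1}).
\]
The term $j=1$ of the series is at most $\varphi(2a)f^{**}(t)$. For $j\ge2$, the monotonicity of $\varphi$ and $f^*$ gives
\[
\varphi(a2^j)f^*(t_{j-1})\le\frac1{\log2}\int_{2^{j-2}}^{2^{j-1}}\varphi(4ax)f^*(te^{x-1})\,\frac{dx}x.
\]
Adding these inequalities, we obtain
\begin{equation}\label{explicit}
(Tf)^*(t)\le16\left(\varphi(4a)f^{**}(t)+\int_1^\infty\varphi(4ax)f^*(te^{x-1})\,\frac{dx}x\right).
\end{equation}
By \eqref{doub}, the right side is at most $C\,Sf(t)$.
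\end{proof}

\begin{remark}
Doubling was used only in the last line, so \eqref{explicit} holds for every positive nondecreasing $\varphi$. Also, if $T$ is countably subadditive on all measurable functions, the proof applies to every $f$ without \eqref{approx}.
\end{remark}

\begin{remark}\label{ext}
The following two comments on \eqref{approx} are not used in the proof.

i) The extension exists and is canonical. Let $Sf(t)$ be finite for one $t$, and hence, by \eqref{doub}, for all $t$. Take $g_k\in\cD$ with $|g_k|\le|f|$ and $g_k\to f$ a.e., for example $g_k=f\chi_{\{|x|\le k\}}$. The functions $h_k=\sup_{l,m\ge k}|g_l-g_m|\le2|f|$ decrease to $0$ a.e. Since $f^*$ vanishes at infinity, $h_k^*\to0$ pointwise, and $Sh_k(t)\to0$ by dominated convergence. Now
\[
\big||Tg_l|-|Tg_m|\big|\le|T(g_l-g_m)|,
\]
and \eqref{est} on $\cD$ shows that $|Tg_k|$ is Cauchy in measure. Interlacing two such sequences shows that the limit depends only on $f$, and so it equals $|Tf|$ when $f\in\cD$. A subsequence converges a.e., which gives \eqref{approx}.

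ii) If $T$ is left arbitrary outside $\cD$, then \eqref{est} can fail for a trivial reason (compare \cite{GV}). Every $u\in A_1$ has a power $u^r\in A_1$ with $r>1$ \cite[Chapter 7]{G}, whence $u(x)\ge c_u(1+|x|)^{-n/r}$. Thus $f(x)=(\log(e+|x|))^{-N}$ is not in $\cD$, although $Sf(t)\to0$ as $t\to\infty$ if $N>\log_2D$. A linear map that vanishes on $\cD$ and sends $f$ to the constant $1$ satisfies \eqref{hyp} but not \eqref{est}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{second}]
We use the norm
\[
\|g\|_{L^{p_0,1}(v)}=\int_0^\infty\Big(\int_{\{|g|>z\}}v\Big)^{1/p_0}dz.
\]
Now $\cD$ stands for the union of the spaces $L^{p_0,1}(u^\alpha)$, also in \eqref{approx}. Lemma \ref{count} holds with the same proof. As before, we may suppose that $f\in\cD$ and that $f^*$ vanishes at infinity. Write $P$ for the first integral in the statement, and note that $f^*(t)\le P$.

Put $\sigma(p)=\theta+\alpha/(p_0p)$. If $|E|=s$, the weight of Lemma \ref{weight} satisfies $u^\alpha\ge\chi_E$. By H\"older's inequality, for every set $F$,
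\[
\int_Fu^\alpha\le\|u\|_{p'}^\alpha|F|^{1-\alpha/p'}\le2s\,(|F|/s)^{p_0\sigma(p)}.
\]
Choosing $E$ as in the proof of Lemma \ref{lp}, we therefore get
\[
(Tg)^*(s)\le2\varphi(ap)\int_0^\infty\Big(\frac{|\{|g|>z\}|}s\Big)^{\sigma(p)}dz,\qquad1\le p<\infty.
\]
Let $t=t_0<t_1<\cdots$ tend to infinity, and define $F_j$ and $f_j$ from these numbers as in \eqref{pieces}. The last inequality, with $p=1$ in the case of $f_0$, gives
\begin{equation}\label{each2}
(Tf_0)^*(t/2)\lesssim P,\qquad(Tf_j)^*(s)\le2\varphi(ap)\Big(\frac{t_j}s\Big)^{\sigma(p)}f^*(t_{j-1})\quad(j\ge1).
\end{equation}

If $\alpha=1$, then $\sigma(p)\le1/p$. With the previous choices of $t_j$, $s_j$ and $p$, \eqref{each2} gives \eqref{each}, with a multiple of $P$ in place of $f^{**}(t)$. The proof then ends as before.

If $\alpha<1$, take $t_j=te^j$ and $p=j+1$. For $j\ge1$ we have $\sigma(p)\le1-\alpha/2$ and $j\sigma(p)\le j\theta+1$. Averaging \eqref{each2} over $0<s<t/2$ gives
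\[
(Tf_j)^{**}(t/2)\lesssim\varphi(j+1)\,e^{j\theta}f^*(t_{j-1}).
\]
The functional $g\mapsto g^{**}(t/2)$ is countably subadditive, being the supremum of the averages of $|g|$ over sets of measure $t/2$. So Lemma \ref{count} and \eqref{sum} imply
\begin{align*}
(Tf)^*(t)&\le(Tf_0)^*(t/2)+\sum_{j\ge1}(Tf_j)^{**}(t/2)\\
&\lesssim P+\sum_{j\ge2}\varphi(j+1)\,e^{j\theta}f^*(t_{j-1}).
\end{align*}
By monotonicity and \eqref{doub}, the $j$-th term of the last series is at most a constant times
\[
\int_{t_{j-2}}^{t_{j-1}}\varphi\Big(1+\log\frac st\Big)\Big(\frac st\Big)^\theta f^*(s)\,\frac{ds}s.
\]
Summing over $j\ge2$ completes the proof.
\end{proof}

\section{Examples and applications}\label{examples}

\subsection{Inequalities of Fefferman--Stein type}

Suppose that, for some $k\in\mathbb N$ and every weight $u$,
\[
y\int_{\{|Tf|>y\}}u\le C\int|f|\,M^ku,\qquad y>0.
\]
Then \eqref{hyp} holds with $\varphi(x)=Cx^k$. For this $\varphi$, Theorem \ref{main} reduces to \cite[Theorem 1.1]{AABC}:

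\begin{corollary}
A sublinear operator satisfying \eqref{hyp} with $\varphi(x)=Cx^k$ obeys
\[
(Tf)^*(t)\lesssim f^{**}(t)+\int_t^\infty\Big(1+\log\frac st\Big)^{k-1}f^*(s)\,\frac{ds}s.
\]
\end{corollary}

\subsection{Fourier multipliers}

Since $L^{2,1}(v)\subset L^2(v)\subset L^{2,\infty}(v)$, Theorem \ref{second} with $p_0=2$ has the following consequence.

\begin{corollary}
Let $0<\alpha<1$ and $\kappa\ge0$. If a sublinear operator $T$ is bounded on $L^2(u^\alpha)$ with norm at most $C\|u\|_{A_1}^\kappa$ for each $u\in A_1$, then
\[
(Tf)^*(t)\lesssim\int_0^t\Big(\frac st\Big)^{\frac12}f^*(s)\,\frac{ds}s+\int_t^\infty\Big(1+\log\frac st\Big)^{\kappa}\Big(\frac st\Big)^{\frac{1-\alpha}2}f^*(s)\,\frac{ds}s.
\]
\end{corollary}

In \cite[Section 4]{AABC}, this hypothesis is deduced from an inequality of Bennett \cite{B} for the multipliers in the class $\mathcal C(\gamma,\beta)$ defined there. For $0<2\beta<\gamma$, the parameters are $\alpha=2\beta/\gamma$ and $\kappa=10\beta/\gamma$. The corollary lowers the power of the logarithm in the resulting estimate from $10$ to $10\beta/\gamma$.

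\begin{thebibliography}{99}

\bibitem{AABC} E. Agora, J. Antezana, S. Baena-Miret and M. J. Carro, \emph{From weak-type weighted inequality to pointwise estimate for the decreasing rearrangement}, J. Geom. Anal. \textbf{32} (2022), Paper No. 56. Numbering as in arXiv:2402.05323.

\bibitem{AABC2} E. Agora, J. Antezana, S. Baena-Miret and M. J. Carro, \emph{Revisiting Yano and Zygmund extrapolation theory}, arXiv:2402.05324.

\bibitem{A} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J. Approx. \textbf{2} (1996), 187--196.

\bibitem{AM} S. Astashkin and M. Milman, \emph{Extrapolation: stories and problems}, arXiv:2004.03655.

\bibitem{BC} S. Baena-Miret and M. J. Carro, \emph{Boundedness of sparse and rough operators on weighted Lorentz spaces}, J. Fourier Anal. Appl. \textbf{27} (2021), Paper No. 43.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

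\bibitem{B} J. Bennett, \emph{Optimal control of singular Fourier multipliers by maximal operators}, Anal. PDE \textbf{7} (2014), 1317--1338.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GV} L. Grafakos and M. Vi\c{s}an, \emph{Remarks on countable subadditivity}, arXiv:2304.07831.

\bibitem{JM} B. Jawerth and M. Milman, \emph{Extrapolation theory with applications}, Mem. Amer. Math. Soc. \textbf{89} (1991), no. 440.

\bibitem{JSWZ} Y. Jiao, F. Sukochev, L. Wu and D. Zanin, \emph{Distributional inequalities for noncommutative martingales}, arXiv:2103.08847.

\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. \textbf{16} (2009), 149--156.

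\bibitem{LPR} T. Luque, C. P\'erez and E. Rela, \emph{Optimal exponents in weighted estimates without examples}, arXiv:1307.5642.

\bibitem{PR} C. P\'erez and I. P. Rivera-R\'ios, \emph{A lower bound for $A_p$ exponents for some weighted weak-type inequalities}, arXiv:1710.00933.

\bibitem{R} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{SW} E. M. Stein and N. J. Weiss, \emph{On the convergence of Poisson integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem{Y} S. Yano, \emph{Notes on Fourier analysis (XXIX): an extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

\end{thebibliography}

\end{document}
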